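\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Group Compactifications of Picard Number One]
{Equivariant Compactifications of Linear Algebraic Groups\\ with Picard Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}

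\begin{abstract}
We determine the smooth projective varieties of Picard number one that
compactify, equivariantly on both sides, a connected complex linear algebraic
group which is not simply connected. They are the projective spaces, the
Grassmannians, the even-dimensional quadrics, and the spinor varieties.
The unipotent radical of the group is arbitrary. As an application we classify
the actions of connected commutative groups with an open orbit on flag varieties.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the smallest smooth completions of algebraic groups.
Let $G$ be a connected linear algebraic group over $\C$. By a
\emph{compactification} of $G$ we mean a smooth projective variety $X$ that
contains $G$ as a dense open subset, so that the left and right translations
extend to an action of $G\times G$ on $X$. A basic problem is to find the
compactifications of Picard number one. For example, if $A$ is a
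finite-dimensional associative algebra with unit, then $\PP(A)$ is such a
compactification of $A^\times/\C^\times$.

The problem has been studied mainly for reductive groups and for vector groups.
For a torus the only solution is a projective space. For a semisimple group
the answer is part of Ruzzi's classification of symmetric varieties of Picard
number one (\cite{Ru10}, \cite{Ru11}). It rests on the theory of spherical
embeddings, which was worked out for reductive groups by Timashev (\cite{Ti}).
The case of a vector group was taken up by Hassett--Tschinkel (\cite{HT}), and
a survey is given in \cite{AZ}. The flag varieties that compactify a vector
group were found by Arzhantsev (\cite{Ar}), and the actions on them by
Fu--Hwang (\cite{FH}) and Devyatov (\cite{De}).

Much less is known when $G$ is neither reductive nor unipotent. For the
commutative groups $\mathbb{G}_m^r\times\mathbb{G}_a^s$, projective spaces were
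treated by Knop--Lange (\cite{KL}), the case $s=1$ by Arzhantsev--Kotenkova
(\cite{AK}), and smooth quadrics by Borovik--Gaifullin--Trushin (\cite{BGT}).
To our knowledge the problem has remained open even for these groups.

Our goal is to solve it for all groups that are not simply connected. This class
includes every group with a nontrivial character, and so every solvable group
that is not unipotent. Let $X$ be a compactification of $G$ of Picard number
one. In Theorem \ref{Thm:Main} we prove the following.
\begin{enumerate}
\item If $G$ is not simply connected, then $X$ is a projective space, a
Grassmannian, an even-dimensional quadric, or a spinor variety.
\item If $X$ is not a projective space, then a Levi subgroup of $G$ is trivial
or one of $GL_\ell$, $SO_k$, $Sp_{2\ell}$, $SL_3$, $G_2$.
\item If $G$ is nilpotent and not unipotent, then $X$ is a projective space.
\end{enumerate}
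The lists in (1) and (2) are sharp. We also show that a compactification on
which every effective divisor is nef is a product of compactifications of
Picard number one (Theorem \ref{Thm:Product}). For tori this is due to
Fujino--Sato (\cite{FS}), and for spherical varieties see \cite{Li}. The
commutative actions with an open orbit on flag varieties are then read off in
Corollary \ref{Cor:Flag}. For simply connected groups we obtain only (2).
In particular, we do not classify the compactifications of unipotent groups.

The proof has two steps, and neither needs any knowledge of the unipotent
radical. First we show that the moment polytope of a maximal torus is a unit
simplex or a unit cube. This gives a one-parameter subgroup with only two
weights on the ample generator of $\Pic X$. Then we let this subgroup act on the
left and on the right at the same time. The interplay of the two actions
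produces enough vector fields to make $X$ homogeneous.

There are six sections and one appendix. Section \ref{S:Prelim} fixes the
notation and treats projective space. The moment polytope is determined in
Section \ref{S:Polytope}. Section \ref{S:Width} collects facts on
$\C^\times$-actions of width one, and homogeneity is proved in Section
\ref{S:Two}. The main theorems are in Section \ref{S:Class}.
Appendix \ref{S:Ex} lists the examples that show sharpness.

\section{Preliminaries}\label{S:Prelim}

In this section we recall the tools that we use and describe the
compactifications that are projective spaces.

\subsection{Torus actions and rational curves}

Let a torus $T$ with character lattice $\Lambda$ act on a smooth projective
variety $X$, and let $H$ be a linearized ample line bundle. If $z$ is a fixed
point and a section of $mH$ of weight $\chi$ does not vanish at $z$, we call
$\chi/m$ the \emph{weight of $H$ at $z$}. Up to sign it is the character of the
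fiber $H_z$, so it lies in $\Lambda$. The convex hull of these weights is the
\emph{moment polytope} of $H$. Whenever $mH$ is very ample, it is $1/m$ times
the convex hull of the weights of $H^0(X,mH)$. Our convention is that a
function $s$ has weight $\chi$ if $s(tx)=\chi(t)s(x)$.

We use the following three results.
\begin{enumerate}
\item[(BB)] (\cite{BB}) Let $\lambda$ be a one-parameter subgroup of $T$, and
let $Z$ be a component of $X^\lambda$ on which $T$ acts trivially. Then $Z$ is
smooth. The set of points whose limit under $\lambda(t)$, $t\to0$, lies in $Z$
is a bundle of affine spaces over $Z$. Locally on $Z$ it is $T$-equivariantly
isomorphic to the part of the normal bundle with positive $\lambda$-weights.
\item[(KO)] (\cite{KO}) If $-K_X=cH$ with $H$ ample and $c\geq\dim X+1$, then
$X$ is a projective space.
\item[(AW)] (\cite[Section 1]{AW}, \cite[IV.4]{Ko}) Suppose that $\Pic X=\Z H$
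and that $X$ is covered by a proper family of rational curves of $H$-degree one.
Then any two points are joined by a chain of these curves. Moreover, a vector
bundle is trivial if its pullback by every map $\PP^1\to X$ of degree one is
trivial.
\end{enumerate}

\subsection{Projective space}

The next statement is the correspondence of \cite{KL} and \cite{HT}, with
commutativity dropped.

\begin{Prop}\label{Prop:Algebra}
If $\PP(V)$ is a compactification of $G$, then $V$ has the structure of an
associative algebra $A$ with unit so that $G=A^\times/\C^\times$. If $G$ is
commutative, then so is $A$.
\end{Prop}

\begin{proof}
Let $G',G''\subset GL(V)$ be the preimages of the groups of left and right
translations. They are connected. The commutator of an element of $G'$ with an
element of $G''$ is a scalar of determinant one, so it is trivial by
connectedness. Let $A$ be the linear span of $G'$, and let $v\in V$ lie over the
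identity $e$. The orbits $G'v$ and $G''v$ are open. By the first fact the map
$A\to V$, $a\mapsto av$, is onto, and by the second it is injective. Thus $G'$
has the dimension of the connected group $A^\times$, and $G'=A^\times$. If $G$
is commutative, then $G'=G''$.
\end{proof}

\section{The Moment Polytope}\label{S:Polytope}

Throughout this section $X$ is a compactification of $G$ of Picard number one.
As $X$ is rational, $\Pic X=\Z H$ with $H$ ample. Our aim is to find the moment
polytope of $H$.

Let $R$ be the unipotent radical of $G$, let $L\cong G/R$ be a Levi subgroup,
and let $T\subset L$ be a maximal torus. We assume that $\ell=\dim T\geq1$, and
we let $T$ act on $X$ on the left. Write $\Lambda$ and $\Lambda^\vee$ for the
lattices of characters and cocharacters, $W$ for the Weyl group, and $\Pi$ for
the set of simple roots of $L$.

\subsection{The facets}

The description of the facets follows the reductive case (\cite{Ti}).
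Let $\Omega\subset G$ be the preimage of the big cell $U^-TU^+$ of $L$.
It is the product of $T$ and an affine space. Up to scalars its invertible
functions are the $f_\chi$, $\chi\in\Lambda$, where
$f_\chi(u^-tu^+R)=\chi(t)$. The complement $X\setminus\Omega$ consists of the
components $D_0,\dots,D_r$ of $X\setminus G$ and the Bruhat divisors $D_\alpha$,
$\alpha\in\Pi$. These divisors generate $\Pic X$, and the relations among them
are
\begin{equation}\label{Eqn:Div}
\dv f_\chi=\sum_{i=0}^r\IP{\chi}{v_i}D_i
+\sum_{\alpha\in\Pi}\IP{\chi}{\alpha^\vee}D_\alpha .
\end{equation}
This formula defines $v_i\in\Lambda^\vee$. Since $\Pic X$ has rank one, we have
$r+|\Pi|=\ell$.

Fix a very ample divisor $D=\sum d_iD_i$, for instance a multiple of $D_0$.
The space $V_m=H^0(X,mD)$ is a subspace of $\C[G]$ that is stable under left and
right translations. Every weight of $T$ on $V_m$ therefore has a weight vector
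that is nonzero at $e$. So the left action and the right action of $T$ have the
same weights, namely the characters that occur in $V_m|_T$. Let $Q$ be the
moment polytope of $D$. It is $W$-invariant.

\begin{Lem}\label{Lem:Facets}
The vectors $v_i$ are antidominant, and the following hold.
\begin{enumerate}
\item The polytope $Q$ has dimension $\ell$. The orbits $Wv_i$ are disjoint, and
their union contains exactly one inner normal for each facet of $Q$ and nothing
else.
\item For each $j$, the facets with normals in $\bigcup_{i\neq j}Wv_i$ have a
common point.
\item For each proper subset $J$ of $\Pi$, the facets with normals in $W_Jv_0$
have a common point.
\end{enumerate}
\end{Lem}

\begin{proof}
The simple $G$-modules are the simple $L$-modules $V(\chi)$ with $\chi$
dominant. The matrix coefficients of $V(\chi)$ are spanned by the two-sided
translates of $f_\chi$, so they have order at least $\IP{\chi}{v_i}$ along
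$D_i$. For $\chi$ regular and $\alpha\in\Pi$, the module $V(2\chi-\alpha)$
occurs in $V(\chi)\otimes V(\chi)$. This gives $\IP{\alpha}{v_i}\leq0$.

Let $G$ act on $V_m$ by right translations. The matrix coefficients are spanned
by the functions $g\mapsto s(xg)$ with $s\in V_m$ and $x\in G$, and so they lie
in $V_m$. Hence $V(\chi)$ is a composition factor of $V_m$ if and only if
$f_\chi\in V_m$. It follows that $Q$ is the convex hull of $WQ^+$, where
\[
Q^+=\{\chi\in\Lambda_\R \mid \chi \text{ is dominant and }
\IP{\chi}{v_i}+d_i\geq0 \text{ for all } i\}.
\]
As $v_i$ is antidominant, we have $\IP{\chi}{wv_i}\geq\IP{\chi}{v_i}$ for
dominant $\chi$. Thus $WQ^+$ is already convex, and
\[
Q=\{\chi \mid \IP{\chi}{wv_i}+d_i\geq0 \text{ for all } w \text{ and } i\}.
\]

By (\ref{Eqn:Div}), the map $\chi\mapsto D+\dv f_\chi$ identifies $Q^+$ with
the set of effective real combinations of the $\ell+1$ divisors $D_i$,
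$D_\alpha$ that have the same class as $D$. All these divisors are ample. So
$Q^+$ is a simplex of dimension $\ell$, and each of its $\ell+1$ inequalities
defines a facet. In particular each $v_i$ is normal to a facet of $Q$, and no
two of the $v_i$ are positively proportional. Since a $W$-orbit contains only
one antidominant vector, (1) follows.

For (2), take the vertex of $Q^+$ given by a multiple of $D_j$. It is fixed by
$W$ and lies on the facets with normals $v_i$, $i\neq j$. For (3), take the
vertex given by a multiple of $D_\alpha$ with $\alpha\notin J$.
\end{proof}

\subsection{The vertices}

\begin{Lem}\label{Lem:Vertex}
At each vertex of $Q$, the primitive normals of the facets through it form a
basis of $\Lambda^\vee$. In particular, facets with a common point have linearly
independent normals.
\end{Lem}

\begin{proof}
The centralizer $C$ of $T$ in $G$ is the product of $T$ and a unipotent group.
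Its closure $\overline C$ is a component of the fixed locus of $T$ acting on $X$
by conjugation, so it is smooth. Let $q$ be a vertex of $Q$. Choose a general
$\lambda\in\Lambda^\vee$ whose minimum on $Q$ is attained only at $q$, and put
\[
z=\lim_{t\to0}\lambda(t),\qquad
F=\{y\in\overline C\mid \lim_{t\to0}\lambda(t)y=z\}.
\]
By (BB), $F$ is an affine space. For $c\in C$ the limit of $\lambda(t)c$ is
$cz$. So the open subset $F\cap C$ of $F$ is the stabilizer of $z$ in $C$. It
has the form $T\times U$ with $U$ unipotent.

Modulo scalars, the invertible functions on $T\times U$ form the group
$\Lambda$. This group is also freely generated by the irreducible equations of
the hypersurface $F\setminus C$. These equations thus form a basis of $\Lambda$.
Let $\Sigma$ be the monoid that they generate, which is the set of characters
regular on $F$. Every nonzero weight space of $\C[F]$ contains a nonzero
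$U$-invariant, that is, a multiple of a character. So $\Sigma$ is the set of
weights of $\C[F]$.

For each weight $\chi$ of $V_1$ choose a weight vector $s_\chi$ with
$s_\chi(e)\neq0$. The section $s_q$ does not vanish at $z$, and therefore has no
zero on $F$. Then $s_\chi/s_q$ is a nonzero element of $\C[F]$, so
$\chi-q\in\Sigma$. Conversely, the affine variety
$\overline T\cap\{s_q\neq0\}$ is contained in $F$, and its coordinate ring is
generated by the characters $\chi-q$. So these characters generate $\Sigma$.
The cone of $Q$ at $q$ is therefore spanned by a basis of $\Lambda$.
\end{proof}

\subsection{The shape of $Q$}

\begin{Lem}\label{Lem:Perm}
Let $J\subset\Pi$, and let $v$ be antidominant. Suppose that $W_Jv$ consists of
$k\geq2$ linearly independent vectors. Then exactly one root of $J$ is not
orthogonal to $v$. It is an end node of a component of $J$ of type $A_{k-1}$.
The reflections of this component act on $W_Jv$ as the transpositions.
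\end{Lem}

\begin{proof}
A reflection $s$ permutes $W_Jv$, and $1-s$ has rank one. So $s$ acts trivially
or as a transposition. In the second case its coroot is proportional to the
difference of two vectors of $W_Jv$. A transitive group generated by
transpositions is the full symmetric group, so all differences occur. The roots
of the remaining reflections vanish on $W_Jv$. Hence the reflections that act
nontrivially form a component of type $A_{k-1}$. In its Weyl group the
stabilizer of $v$ is $S_{k-1}$, and it is generated by simple reflections. So
just one end node is missing.
\end{proof}

We call $Q$ a \emph{cube} if its primitive normals are $\pm e_1,\dots,\pm e_\ell$
for a basis $e_1,\dots,e_\ell$ of $\Lambda^\vee$, and $W$ permutes the pairs
$\pm e_a$ transitively.

\begin{Prop}\label{Prop:Shape}
One of the following holds.
\begin{enumerate}
\item[(a)] We have $\ell\geq2$, and $Q$ is a simplex.
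\item[(b)] The group $L$ is $GL_\ell$, $SO_{2\ell}$, or $SO_{2\ell+1}$, and $Q$
is a cube.
\item[(c)] The group $L$ is $Sp_{2\ell}$, $SL_3$, or $G_2$.
\end{enumerate}
\end{Prop}

\begin{proof}
If $\ell=1$, then $L$ is $GL_1$, $SO_3$, or $Sp_2$, and $Q$ is a segment. So let
$\ell\geq2$. We shall recover the root datum from the identity
$1-s_\alpha=\alpha\otimes\alpha^\vee$. If $s_\alpha$ exchanges $e_a$ and
$\pm e_b$ and fixes the other vectors of a basis, this identity determines
$(\alpha,\alpha^\vee)$ up to sign. If $s_\alpha$ only changes the sign of $e_a$,
it leaves the two choices $\pm\alpha^\vee=e_a$ and $\pm\alpha^\vee=2e_a$.

\emph{The case $r\geq1$.} By Lemmas \ref{Lem:Facets}(2) and \ref{Lem:Vertex},
each orbit $Wv_i$ is linearly independent. By Lemma \ref{Lem:Perm} it has
$|\Pi_i|+1$ elements, where $\Pi_i$ is empty or a component of $\Pi$ of type
$A$. If the sets $\Pi_i$ are pairwise disjoint, then $Q$ has at most
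$r+1+|\Pi|=\ell+1$ facets, and (a) holds.

Suppose instead that $\Pi_0=\Pi_1\neq\emptyset$. Then $Wv_0\cup Wv_1$ is
linearly dependent, because both orbits have the coroots of $\Pi_0$ in their
span. By Lemma \ref{Lem:Facets}(2) this forces $r=1$. As the normals span
$\Lambda^\vee_\R$, we get $\Pi=\Pi_0$ and $W=S_\ell$. Each of the two orbits
consists of $\ell$ normals at a vertex. So the corresponding primitive vectors
form bases $(e_a)$ and $(e'_a)$, both permuted by $W$. The first basis shows
that $L=GL_\ell$. After renumbering, equivariance gives
$e'_a=xe_a+y\sum_be_b$ with integers $x,y$, and $x^{\ell-1}(x+\ell y)=\pm1$.
Since $Q$ is bounded, $x+\ell y=-1$. Hence $(x,y)=(-1,0)$, or $\ell=2$ and
$(x,y)=(1,-1)$. In both cases $\{e'_a\}=\{-e_a\}$, and (b) holds.

\emph{The case $r=0$, $\ell\geq3$.} By Lemma \ref{Lem:Facets}(3), Lemma
\ref{Lem:Perm} applies to $v_0$ and every proper $J$ that moves $v_0$. Taking
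$|J|=2$, we see that only one simple root $\beta$ is not orthogonal to $v_0$.
As $Wv_0$ spans $\Lambda_\R^\vee$, the diagram $\Pi$ is connected. Every proper
connected subdiagram that contains $\beta$ is of type $A$ and has $\beta$ as an
end node. The list of Dynkin diagrams leaves two possibilities. In the first,
$\Pi$ has type $A_\ell$ and $\beta$ is an end node. Then there are $\ell+1$
facets, and (a) holds. In the second, $\Pi$ has type $B_\ell$, $C_\ell$, or
$D_\ell$ and $\beta$ is the first node, where we allow $D_3=A_3$ and triality.
Then the primitive normals are $\pm e_1,\dots,\pm e_\ell$, and the $e_a$ form a
basis by Lemma \ref{Lem:Vertex}. The group $W$ acts by signed permutations in
the standard way. So $Q$ is a cube, and $L$ is $SO_{2\ell+1}$, $Sp_{2\ell}$, or
$SO_{2\ell}$.

\emph{The case $r=0$, $\ell=2$.} Let $u_1,\dots,u_k$ be the primitive normals in
cyclic order. By Lemma \ref{Lem:Vertex} we have $u_{j-1}+u_{j+1}=cu_j$ with
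$c\in\Z$. The number $c$ does not depend on $j$, since $W$ is transitive on the
normals. So $u_j\mapsto u_{j+1}$ is an element of $SL_2(\Z)$ of order $k$, and
$k\in\{3,4,6\}$. If $k=3$, then (a) holds. If $k=4$, then $Q$ is a cube and $L$
is $SO_4$, $SO_5$, or $Sp_4$. If $k=6$, then $c=1$ and $\Pi$ has type $G_2$ or
$A_2$. In type $A_2$ the group $W$ acts simply transitively on the normals, so a
reflection exchanges some $u_j$ and $u_{j+1}$. Its coroot divides
$u_j-u_{j+1}=u_{j-1}$. Thus the coroots are the $u_j$, and $L=SL_3$.
\end{proof}

\subsection{The size of $Q$}

\begin{Def}
The \textbf{width} of a $\C^\times$-action with respect to an ample line bundle
is the length of its moment segment.
\end{Def}

\begin{Prop}\label{Prop:Size}
In cases \emph{(a)} and \emph{(b)}, let $\lambda\in\Lambda^\vee$ be the
primitive inner normal of a facet of $Q$. Then the left action and the right
action of $\lambda$ on $X$ have width one with respect to $H$.
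\end{Prop}

\begin{proof}
We first check that each root $\alpha$ is primitive in $\Lambda$. This is clear
in case (b). In case (a), if $\alpha$ is not primitive, then $\alpha\in2\Lambda$,
and $s_\alpha$ is trivial on $\Lambda^\vee/2\Lambda^\vee$. But any two primitive
normals are part of a basis, so they are distinct modulo $2$. Then $s_\alpha$
would fix them all, which is absurd.

Represent $H$ by a divisor supported on $X\setminus\Omega$. It is $T$-stable, so
$H$ is linearized. Write $hH=D+\dv f_\eta$ with $h\geq1$ and $\eta\in\Lambda$.
The moment polytope of $H$ is $P=(Q-\eta)/h$, and its vertices lie in $\Lambda$.
All edges of $P$ have the same lattice length $k$. This follows from Lemma
\ref{Lem:Vertex} for a simplex and from $W$-invariance for a cube. The width of
$\lambda$ is $k$, and differences of vertices of $Q$ lie in $hk\Lambda$.

Let $q$ be a vertex of $Q$. Since
$q-s_\alpha q=\IP{q}{\alpha^\vee}\alpha$ and $\alpha$ is primitive, $hk$ divides
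$\IP{q}{\alpha^\vee}$. It also divides $\IP{q}{v_i}+d_i=\IP{q-q'}{v_i}$, where
$q'$ is a vertex of the facet with normal $v_i$. Put $\chi=(q-\eta)/h\in\Lambda$.
Then all coefficients of the divisor
\[
H+\dv f_\chi=\tfrac1h\,(D+\dv f_q)
\]
are divisible by $k$. As $H$ generates $\Pic X$, we get $k=1$. The right action
has the same weights on $V_1$, and so the same width.
\end{proof}

\section{Actions of Width One}\label{S:Width}

Varieties with an action of width one are the \emph{drums} of
Occhetta--Romano--Sol\'a Conde--Wi\'sniewski (\cite{ORSW}). The first lemma
below is essentially theirs, and we include the short proof. The second treats
a central one-parameter subgroup.

\begin{Lem}\label{Lem:Drum}
Let $\C^\times$ act on a smooth projective variety $X$ with width one with
respect to an ample $H$. The fixed locus has two components, the \emph{source}
$X_0$ and the \emph{sink} $X_1$. Let $c_i$ be their codimensions.
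\begin{enumerate}
\item The limits for $t\to0$ and $t\to\infty$ define vector bundles
$\pi_0\colon X\setminus X_1\to X_0$ and $\pi_1\colon X\setminus X_0\to X_1$, on
which $t$ acts by $t$ and $t^{-1}$. In particular $\Pic X\to\Pic X_i$ is onto.
\item The quotient $E=(X\setminus(X_0\cup X_1))/\C^\times$ has two structures
$p_i\colon E\to X_i$ of a projective bundle. The tautological subbundle for
$p_0$ is $p_0^*H\otimes p_1^*H^{-1}$, and the one for $p_1$ is its inverse.
\item If $\Pic X=\Z H$ and $c_0+c_1\geq\dim X+1$, then $X$ is a projective
space.
\end{enumerate}
\end{Lem}

\begin{proof}
Normalize the weights of $H$ to be $0$ and $1$, and let $X_i$ be the set of
fixed points of weight $i$. The orbit map of a point that is not fixed extends
to $\phi\colon\PP^1\to X$. The degree of $\phi^*H$ is positive, and it is the
weight at $\phi(\infty)$ minus the weight at $\phi(0)$. So $\phi$ has degree one
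and runs from $X_0$ to $X_1$. In particular the action is free outside
$X_0\cup X_1$. The normal weights are therefore $1$ along $X_0$ and $-1$ along
$X_1$. Now (BB) gives (1), since equivariant transition functions are linear.
It also follows that $X_0$ and $X_1$ are connected.

On the total space of $\pi_i$ the bundle $H$ is the pullback of $H|_{X_i}$, with
weight $i$. So a local section of $H$ of weight one is constant on the fibers of
$\pi_1$ and homogeneous of degree one on the fibers of $\pi_0$. This is (2).
Finally, the normal weights show that $\phi^*(-K_X)$ has degree $c_0+c_1$, and
(3) follows from (KO).
\end{proof}

\begin{Lem}\label{Lem:Central}
Let $X$ be a compactification of $G$ of Picard number one. Let $\lambda$ be a
central one-parameter subgroup that has width one with respect to some ample
line bundle. Then $c_0+c_1\geq\dim X+1$.
\end{Lem}

\begin{proof}
Put $z_i=\pi_i(e)$ and $G_i=\{g\mid gz_i=z_i\}$. The point $z_i$ is fixed by
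conjugation, so $G_i$ is normal. We have $\pi_i(g)=gz_i$. Hence
$Gz_i\cong G/G_i$ is open in $X_i$, and $\dim G_i=c_i$.

Let $\varphi$ be a regular function on the affine group $G/G_0G_1$. As a
rational function on $X$ it is regular on both open sets $\pi_i^{-1}(Gz_i)$.
Their union contains the closure of $\lambda(\C^\times)$, a complete curve.
Every nonzero effective divisor is ample, so $\varphi$ has no poles and is
constant. Thus $G=G_0G_1$. Since $G_0\cap G_1$ contains $\lambda(\C^\times)$, we
obtain $\dim G\leq c_0+c_1-1$.
\end{proof}

\section{The Left and Right Actions}\label{S:Two}

In this section $X$ is a compactification of $G$ with $\Pic X=\Z H$. We assume
that $\lambda$ is a one-parameter subgroup whose left and right actions have
width one, and we show that $X$ is homogeneous.

\subsection{A dichotomy}

Let $(\C^\times)^2$ act by $x\mapsto\lambda(s)x\lambda(t)$. Denote by $X_{0*}$
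and $X_{1*}$ the source and the sink of the left action, and by $X_{*0}$ and
$X_{*1}$ those of the right action. We call them the \emph{edges}. The fixed
locus of $(\C^\times)^2$ is the union of the \emph{corners}
$X_{ij}=X_{i*}\cap X_{*j}$. On an edge, the remaining action is trivial or has
width one. So by Lemma \ref{Lem:Drum}, the edges and the nonempty corners are
connected, and their Picard groups are generated by $H$. The tangent weights
along $X_{ij}$ lie in $\{0,(-1)^i\}\times\{0,(-1)^j\}$.

Let $Y$ be the closure of the connected group $Z_G(\lambda)$. It is a component
of the fixed locus for conjugation by $\lambda$, so it is a compactification of
$Z_G(\lambda)$. The two actions of $\lambda$ agree on $Y$, with source
$Z:=X_{00}$ and sink $X_{11}$. Let $\cA$ and $\cB$ be the parts of weights
$(1,0)$ and $(0,1)$ in the normal bundle of $Z$ in $X$, and let $a$ and $b$ be
their ranks. Then $a+b=\dim X-\dim Y$.

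\begin{Lem}\label{Lem:Dich}
Suppose that $X$ is not a projective space. Then $X_{00}$ and $X_{11}$ are
divisors in $Y$, of positive dimension and with trivial normal bundles. They are
isomorphic, equivariantly for the left action of $Z_G(\lambda)$.
\end{Lem}

\begin{proof}
Let $c_0$ and $c_1$ be the codimensions of $X_{00}$ and $X_{11}$ in $Y$.
Conjugation by $\lambda$ has weight $-1$ on a subbundle of rank $b$ of the normal
bundle of $Y$. Along $X_{11}$ this is the part of weight $(-1,0)$. So $X_{0*}$
and $X_{1*}$ have codimensions $c_0+a$ and $c_1+b$ in $X$. If $Y$ had Picard
number one, their sum would be at least $\dim X+1$ by Lemma \ref{Lem:Central}.
This is excluded by Lemma \ref{Lem:Drum}(3).

If $c_1\geq2$, then $\Pic Y=\Pic X_{00}$ is cyclic, and likewise if $c_0\geq2$.
Hence $c_0=c_1=1$, and $Y$ is not a curve. The maps $p_0$ and $p_1$ for $Y$ are
then equivariant isomorphisms. Both $p_0^*H$ and $p_1^*H$ are the ample generator
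of the Picard group, so the normal bundles are trivial by Lemma
\ref{Lem:Drum}(2).
\end{proof}

\subsection{A bundle of vector fields}

For the rest of the section we assume that $X$ is not a projective space.
The situation is symmetric under exchanging left and right, and under replacing
$\lambda$ by $\lambda^{-1}$.

The edge $X_{0*}$ is disjoint from $X_{11}$, which has positive dimension, so it
is not a divisor. Thus $a\geq1$, and similarly $b\geq1$. In particular all four
corners are nonempty. Apply Lemma \ref{Lem:Drum} to the left action on $X_{*0}$.
We obtain projective bundles
\[
p\colon E=\PP(\cA)\to Z,\qquad q\colon E\to X_{10},
\]
and the tautological subbundle of $p^*\cA$ is
\begin{equation}\label{Eqn:Taut}
\tau=p^*H\otimes q^*H^{-1}.
\end{equation}
As $X_{10}$ is disjoint from $Z$, it is not a divisor in $X_{*0}$. So the fibers
of $q$ have positive dimension. Their lines map to rational curves of degree one
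that cover $Z$, and (AW) applies to $Z$.

Let $X^\circ$ be the open set of points $x$ for which
$\lim_{t\to0}\lambda(t)x\lambda(t)$ lies in $Z$. Its complement does not meet
$Z$, so it contains no divisor. Hence vector fields on $X^\circ$ extend to $X$.
By (BB), locally over $Z$ the fibers of $X^\circ\to Z$ have coordinates
\[
x_1,\dots,x_a \text{ of weight }(1,0),\quad
y_1,\dots,y_b \text{ of weight }(0,1),\quad
u \text{ of weight }(1,1).
\]
The field $\partial_u$ can be chosen globally, because the normal bundle of $Z$
in $Y$ is trivial.

Let $\cV$ be the sheaf on $Z$ of vector fields on $X^\circ$ that lower weights
by $(0,1)$. It is locally free with basis $\partial_{y_j}$, $x_i\partial_u$.
So there is an exact sequence
\begin{equation}\label{Eqn:V}
0\to\cA^*\to\cV\to\cB\to0 .
\end{equation}
Let $\tau^\perp\subset p^*\cA^*$ be the annihilator of $\tau$, and put
$\bar\cN=p^*\cV/\tau^\perp$. Then (\ref{Eqn:V}) induces
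\begin{equation}\label{Eqn:N}
0\to\tau^{-1}\to\bar\cN\to p^*\cB\to0 .
\end{equation}

\begin{Lem}\label{Lem:Fiber}
Let $w\in X_{10}$ and $F=q^{-1}(w)$. Let $N'$ and $N''$ be the subspaces of
$T_wX$ of weights $(0,1)$ and $(-1,1)$. Then
\[
\bar\cN|_F\cong(N'\otimes\cO_F)\oplus(N''\otimes\cO_F(1)).
\]
For a global section of $\cV$, the first component of its image is the value at
$w$ of the corresponding vector field.
\end{Lem}

\begin{proof}
Let $\cN$ be the normal bundle of $X_{*0}$ in $X$. In $X^\circ$ this edge is
given by $y=u=0$. At a point of it with $x\neq0$, evaluation maps the fiber of
$\cV$ onto that of $\cN$, and the kernel is the annihilator of $x$ in $\cA^*$.
Sections of $\cV$ are invariant under the left action. So $\bar\cN$ is the bundle
on $E$ to which $\cN$ descends.

The space $F$ is the projectivization of the fiber $M$ of
$X_{*0}\setminus Z\to X_{10}$ over $w$. The left action has weight $-1$ on $M$.
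So $\cN|_M$ is equivariantly isomorphic to $M\times(N'\oplus N'')$. An invariant
section has components that are homogeneous of degrees $0$ and $1$. Both
assertions follow.
\end{proof}

\begin{Prop}\label{Prop:Trivial}
The bundle $\cV$ is trivial.
\end{Prop}

\begin{proof}
On a line in a fiber of $q$, the bundle $\tau$ has degree one and $\bar\cN$ has
nonnegative degree. By (\ref{Eqn:N}), $c_1(\cB)$ is a positive multiple of $H$.
By symmetry, so is $c_1(\cA)$.

Let $f\colon\PP^1\to Z$ have degree one. A line subbundle $\xi$ of $f^*\cA$
defines a lift $\tilde f\colon\PP^1\to E$ with $\tilde f^*\tau=\xi$. By
(\ref{Eqn:Taut}) we have $\deg\xi\leq1$, and equality means that $\tilde f$ maps
into a fiber of $q$. A subbundle of degree one exists, since $f^*\cA$ has
positive degree. For each such $\xi$, the bundle $\tilde f^*\bar\cN$ is globally
generated by Lemma \ref{Lem:Fiber}. Therefore $f^*\cB$ is globally generated, and
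the sequence
\begin{equation}\label{Eqn:Push}
0\to\cO(-1)\to\tilde f^*\bar\cN\to f^*\cB\to0
\end{equation}
does not split. The same holds with $\cA$ and $\cB$ exchanged. So
\[
f^*\cA=(A_1\otimes\cO(1))\oplus(A_0\otimes\cO),\qquad
f^*\cB=(B_1\otimes\cO(1))\oplus(B_0\otimes\cO)
\]
for some vector spaces $A_i$ and $B_i$.

The class $\gamma$ of the pullback of (\ref{Eqn:V}) lies in
$H^1(f^*\cA^*\otimes f^*\cB^*)\cong A_1^*\otimes B_1^*$. If $\xi$ is given by a
nonzero vector of $A_1$, then the class of (\ref{Eqn:Push}) is the contraction
of $\gamma$ with that vector. So $\gamma\colon A_1\to B_1^*$ is injective. By
symmetry $\dim B_1\leq\dim A_1$, and $\gamma$ is bijective. Hence $f^*\cV$ is the
direct sum of a trivial bundle and of nonsplit extensions of $\cO(1)$ by
$\cO(-1)$. Thus $f^*\cV$ is trivial, and (AW) completes the proof.
\end{proof}

\subsection{Homogeneity}

\begin{Prop}\label{Prop:Homog}
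The variety $X$ is a Grassmannian, an even-dimensional quadric, or a spinor
variety.
\end{Prop}

\begin{proof}
By Proposition \ref{Prop:Trivial}, the global sections of $\cV$ generate $\cB$
and $\bar\cN$. By Lemma \ref{Lem:Fiber}, global vector fields thus span the
tangent space of weight $(0,1)$ at each point of $X_{00}$ and of $X_{10}$. By
symmetry, at every point of every corner they span the tangent spaces of weights
$(\pm1,0)$ and $(0,\pm1)$.

Let $O$ be a closed orbit of $\Aut^0X$. It contains a point $z$ of a corner.
On either edge through $z$, consider the fiber over $z$ of the vector bundle of
Lemma \ref{Lem:Drum}(1). Its tangent space at $z$ lies in $T_zO$. The
intersection of $O$ with the edge is smooth, being open and closed in a fixed
locus of $O$. Applying (BB) to this intersection, we see that $O$ contains the
whole fiber, and hence its closure.

By passing from corner to corner in this way we find that $O$ meets $Z$. For the
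same reason, if $O$ meets $p(F)$ for a fiber $F$ of $q$, then $O$ contains
$p(F)$. By (AW) it follows that $Z\subset O$. For $z\in Z$, the space $T_zO$ now
contains $T_zZ$, $\cA_z$, $\cB_z$, and $\partial_u$. So $O=X$.

Thus $X$ is a quotient of a simple group by a maximal parabolic subgroup, and
$H$ corresponds to a fundamental weight $\varpi$. The left action of $\lambda$
is given by a coweight $\nu$, which we may take to be dominant. Its width is
$\IP{\varpi-w_0\varpi}{\nu}=1$, where $w_0$ is the longest element of the Weyl
group. So some simple root has coefficient one in $\varpi-w_0\varpi$. By the
tables of \cite{Bo}, this happens only in type $A$ and for $(B_m,\varpi_m)$,
$(C_m,\varpi_1)$, $(D_m,\varpi_1)$, $(D_m,\varpi_{m-1})$, and $(D_m,\varpi_m)$.
Apart from projective spaces, these give the varieties in the statement.
\end{proof}

\section{The Classification}\label{S:Class}

We now put the preceding sections together and then pass to higher Picard
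number.

\subsection{Picard number one}

\begin{Thm}\label{Thm:Main}
Let $G$ be a connected linear algebraic group over $\C$, and let $X$ be a
compactification of $G$ of Picard number one.
\begin{enumerate}
\item If $G$ is not simply connected, then $X$ is a projective space, a
Grassmannian, an even-dimensional quadric, or a spinor variety.
\item If $X$ is not a projective space, then a Levi subgroup of $G$ is trivial
or one of $GL_\ell$, $SO_k$, $Sp_{2\ell}$, $SL_3$, $G_2$. In particular,
$X\setminus G$ then has at most two components.
\item If $G$ is nilpotent and not unipotent, then $X$ is a projective space.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that $X$ is not a projective space. We may assume that $L$ is
nontrivial, so that Proposition \ref{Prop:Shape} applies. In cases (a) and (b),
take $\lambda$ as in Proposition \ref{Prop:Size}.

In case (a), the minimum of $\lambda$ on $Q$ is attained on a facet of positive
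dimension, and the maximum at a single vertex. So $T$ acts nontrivially on
$\overline T\cap X_{00}$ and trivially on $X_{11}$. This contradicts Lemma
\ref{Lem:Dich}. Hence (b) or (c) holds. The number of components of
$X\setminus G$ is $r+1=\dim Z(L)+1$, and (2) follows.

The groups in (c) are simply connected, and $G$ is homotopy equivalent to $L$.
So if $G$ is not simply connected, then (b) holds, and Proposition
\ref{Prop:Homog} gives (1).

If $G$ is nilpotent, then $L=T$ is central. So (b) holds and $Y=X$. By Lemma
\ref{Lem:Dich}, $X$ then contains two disjoint divisors of positive dimension,
which is impossible. This proves (3).
\end{proof}

\subsection{Higher Picard number}

\begin{Thm}\label{Thm:Product}
Let $X$ be a compactification of $G$ on which every effective divisor is nef.
Then $G=\prod G_j$ and $X=\prod X_j$, where $X_j$ is a compactification of $G_j$
of Picard number one.
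\end{Thm}

\begin{proof}
The wedge product of a basis of left-invariant vector fields is a section of
$-K_X$ that vanishes on every component of $X\setminus G$. As $G$ is affine,
$-K_X$ is big. The nef cone equals the pseudoeffective cone, so $-K_X$ is ample.
Hence the nef cone is rational polyhedral, and nef divisors are semiample.

Suppose that the Picard number is at least two. Choose a facet $\sigma_1$ of the
nef cone and an extremal ray $\sigma_2$ not contained in it. Let
$\phi_i\colon X\to B_i$ be the morphism with connected fibers defined by a
divisor in the relative interior of $\sigma_i$. It is $G\times G$-equivariant.
The point $\phi_i(e)$ is fixed by conjugation, so its stabilizer $K_i$ for the
left action is normal, and $G/K_i$ is open in $B_i$. The fiber $Y_i$ over
$\phi_i(e)$ is smooth and connected. So $K_i$ is connected, and $Y_i$ is a
compactification of it.

Let $\varphi$ be a regular function on $G/K_1K_2$, and let $P$ be its divisor of
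poles on $X$. As $\varphi$ is a rational function on $B_i$, there is an
effective ample divisor $P_i$ on $B_i$ with $P\leq\phi_i^*P_i$. Both $P$ and
$\phi_i^*P_i-P$ are nef, so the class of $P$ lies in the face $\sigma_i$. Since
$\sigma_1\cap\sigma_2=0$, we get $P=0$. Thus $G=K_1K_2$.

The sum of the two divisors that define $\phi_1$ and $\phi_2$ is ample, so
$X\to B_1\times B_2$ is finite. Hence $\Gamma=K_1\cap K_2$ is finite. The
connected normal subgroups $K_1$ and $K_2$ therefore commute, and
$G=(K_1\times K_2)/\Gamma$. The maps $Y_1\to B_2$ and $Y_2\to B_1$ are finite
and onto. So $Y_1\times Y_2$ and $X$ are the normalizations of $B_1\times B_2$
in the function fields of $K_1\times K_2$ and of $G$. It follows that
$X=(Y_1\times Y_2)/\Gamma$.

A nontrivial element of $\Gamma$ acts nontrivially on each $Y_i$. It has a fixed
point there, since it lies in a Borel subgroup of $K_i$. So its fixed locus in
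$Y_1\times Y_2$ is nonempty and has codimension at least two. As $X$ is smooth,
purity of the branch locus forces $\Gamma=1$. Then $X=Y_1\times Y_2$. Both
factors have positive dimension and inherit the hypothesis, so we conclude by
induction.
\end{proof}

\begin{Cor}\label{Cor:Flag}
Let a connected commutative algebraic group act effectively, with an open orbit,
on a flag variety. Then the action is a product of actions of the following two
kinds:
\begin{enumerate}
\item $A^\times/\C^\times$ acting on $\PP(A)$, where $A$ is a finite-dimensional
commutative algebra with unit;
\item the standard action of a vector group on an irreducible compact Hermitian
symmetric space.
\end{enumerate}
\end{Cor}

\begin{proof}
The group is linear and acts simply transitively on the open orbit, so the flag
variety is a compactification of it. Effective divisors on a flag variety are
nef. By Theorem \ref{Thm:Product} we may assume that the Picard number is one.
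A projective space is covered by Proposition \ref{Prop:Algebra}. In every other
case the group is a vector group, by Theorem \ref{Thm:Main}(3). Then the variety
is Hermitian symmetric by \cite{Ar}, and the action is unique up to isomorphism
by \cite{FH} or \cite{De}.
\end{proof}

\appendix

\section{Examples}\label{S:Ex}

The table below shows that every variety in Theorem \ref{Thm:Main}(1) and every
Levi subgroup in Theorem \ref{Thm:Main}(2) occurs. Projective spaces are covered
by Proposition \ref{Prop:Algebra}.

\begin{center}
\begin{tabular}{lll}
\hline
Levi subgroup & Group & Variety\\
\hline
$1$ & $\mathbb{G}_a^3$ & three-dimensional quadric\\
$GL_\ell$ & $G(a,\ell,b)$ & $\mathrm{Gr}(a+\ell,\,a+b+2\ell)$\\
$GL_1$ & $G'(k)$, $k\geq1$ & quadric of dimension $2k+2$\\
$SO_3$ & $SO_3\ltimes\C^3$ & Study's quadric in $\PP^7$\\
$SO_k$, $k\geq4$ & $SO_k$ & spinor variety of $\C^{2k}$\\
$Sp_{2\ell}$ & $Sp_{2\ell}$ & Lagrangian Grassmannian of $\C^{4\ell}$\\
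$SL_3$ & $SL_3$ & hyperplane section of $\mathrm{Gr}(3,6)$\\
$G_2$ & $G_2$ & Ruzzi's variety (\cite{Ru10})\\
\hline
\end{tabular}
\end{center}

The groups $SO_k$, $Sp_{2\ell}$, and $SL_3$ are embedded by taking graphs.
The group $G(a,\ell,b)$ consists of the block matrices
\[
g=\begin{pmatrix}1_a&x&z\\0&t&y\\0&0&1_b\end{pmatrix},\qquad t\in GL_\ell .
\]
Send $g$ to the point
$m=\left(\begin{smallmatrix}x&z\\t&y\end{smallmatrix}\right)$ in the standard
chart of the Grassmannian. Left and right translations become maps of the form
$m\mapsto g_1mg_2+m_0$, and these extend to the Grassmannian.

The group $G'(k)$ is the subgroup of $G(1,k,1)$ in which $t$ is a scalar. The
entries of $g$ and of $tg^{-1}$ span a space of functions that is stable under
both translations. It gives the embedding $g\mapsto[1:t:x:y:z:xy-tz]$, whose
image is open in a smooth quadric. The groups $G(a,1,b)$ and $G'(k)$ are
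solvable. So Theorem \ref{Thm:Main}(3) does not extend to solvable groups of
rank one.

\end{document}
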